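\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\gve}{\varepsilon}

\begin{document}

\title[Bialgebras with prescribed cohomology]{Finite-dimensional bialgebras with prescribed Gerstenhaber cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Gerstenhaber algebras occur as the cohomology of a finite-dimensional bialgebra over an algebraically closed field of characteristic zero. Up to any given degree, and up to a trivial summand in degree two, these are exactly the connected ones of finite type that vanish in degree one. The main tool, valid over any field, replaces a finite category enriched in coalgebras by a finite-dimensional bialgebra with the same cohomology in degrees at least three. As an application, we give an explicit bialgebra of dimension $3193$ whose cohomology has a nonzero bracket and admits no Batalin-Vilkovisky operator.
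\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology $\Ext_B(k,k)$ of a bialgebra $B$ is a Gerstenhaber algebra \cite{GerSch, FarSol, Men2}, and the same holds for a left bialgebroid with its base algebra in place of $k$ \cite{Kow1}. A cyclic operator compatible with the operad of cochains refines this to a Batalin-Vilkovisky (BV) algebra \cite{Men1}. In \cite{Kow2}, cyclic operators on such cochain complexes are obtained from trace functors, and these in turn from bimodule category centres, in the presence of a Hopf structure.

Much less is known about which Gerstenhaber algebras actually arise. The bracket vanishes for quasitriangular Hopf algebras \cite{FarSol, Tai, Her}, for Taft algebras \cite{Kar}, and in positive degrees for tensor products of the latter \cite{KarWit}. What happens beyond the quasitriangular case is raised as an open question in \cite{KarWit}. In infinite dimension or in positive characteristic, functions on a nonabelian algebraic group or on its Frobenius kernel give nonzero brackets, already in degree one. For a finite-dimensional bialgebra in characteristic zero, however, there is no cohomology in degree one, and we know of no earlier example with a nonzero bracket, with or without antipode.

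\subsection{Aims and objectives}
Our aim is to describe the Gerstenhaber algebras that come from finite-dimensional bialgebras. It turns out that the vanishing in degree one is essentially the only constraint. We do \emph{not} decide whether the bracket vanishes for all finite-dimensional \emph{Hopf} algebras in characteristic zero, as our bialgebras have no antipode. What follows from our results is that any proof of such a statement, or of the existence of a BV operator, has to use the antipode.

The cocommutative model for the problem is topological. Every connected homotopy type is the classifying space of a monoid \cite{McD}, and Fiedorowicz \cite{Fie} conjectured that a finite monoid suffices for a finite simply connected complex. After the partial results in \cite{Swe, MarSte}, this was proven by Ben-Bassat \cite{Ben}. For monoid algebras his theorem is sharper than ours, but there all brackets are zero. We borrow from this subject the use of a rectangular band as minimal ideal, which goes back to Fiedorowicz's five-element monoid modelling the $2$-sphere.

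\subsection{Main results}
Call a Gerstenhaber algebra $G$ \emph{simply connected} if $G^0=k$ and $G^1=0$. For a vector space $V$, we write $G\oplus V$ for the Gerstenhaber algebra in which $V$ lies in degree two, has zero product with everything of positive degree, and has zero bracket with everything. In \S\ref{sec:realise} we prove:

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed of characteristic zero, let $G$ be a finite-dimensional simply connected Gerstenhaber algebra, and let $N$ be an even integer larger than the top degree of $G$. Then there are a finite-dimensional bialgebra $B$ and a finite-dimensional vector space $V$ such that
\[
\Ext_B(k,k)\simeq (G\otimes k[z])\oplus V
\]
as Gerstenhaber algebras, where $z$ has degree $N$ and zero bracket with everything.
\end{theorem}

\begin{cor}\label{cor:main}
Over such a field, the following are equivalent for a Gerstenhaber algebra $G$ that is finite-dimensional in each degree.
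\begin{enumerate}
\item[(i)] $G$ is simply connected.
\item[(ii)] For every $\ell\geq 2$ there are a finite-dimensional bialgebra $B$ and a vector space $V$ with $\Ext_B(k,k)\simeq G\oplus V$ in degrees $\leq \ell$.
\end{enumerate}
\end{cor}

The passage to finite dimension works over any field. By a \emph{finite filtration} of a bialgebra $H$ we mean an exhaustive chain $F_0\subset F_1\subset\cdots$ of finite-dimensional subcoalgebras with $1\in F_0$ and $F_iF_j\subset F_{i+j}$. The degree in $\gr H$ will be called \emph{weight}, and $k$ is a graded $\gr H$-module in weight zero. Combining Propositions \ref{prop:B} and \ref{prop:filt} gives:

\begin{theorem}\label{thm:finite}
Let $H$ be a bialgebra over any field with a finite filtration, and let $n\geq0$ and $2\leq\ell\leq\infty$. Assume that $k$ has a graded free resolution over $\gr H$ whose terms of homological degree $\leq \ell+1$ are generated in weights $\leq n$. Put $c=\sum_{m=0}^n(n+1-m)\dim F_m$. Then there is a bialgebra $B$ of dimension $1+c+c^2$ such that
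\[
\Ext_B(k,k)\simeq\big(k\oplus\Ext_H^{\geq2}(k,k)\big)\oplus V
\]
in degrees $\leq\ell$, for some finite-dimensional vector space $V$.
\end{theorem}

Applied to the Heisenberg group, this yields the example announced in the abstract (Corollary \ref{cor:heis}). Applied to reductive groups, it yields nonzero brackets even for cosemisimple bialgebras (Corollary \ref{cor:coss}).

\subsection{Notation and conventions}
Tensor products are over the field $k$, and coproducts are written $\Delta x=x_{(1)}\otimes x_{(2)}$. Gerstenhaber algebras are non-negatively graded, with bracket of degree $-1$, and are unital unless stated otherwise. An \emph{isomorphism in degrees $\leq\ell$} is a linear isomorphism in these degrees that preserves all products and brackets landing there. Modules are left modules unless stated otherwise.

\section{Categorical preliminaries}

\subsection{Categories enriched in coalgebras}

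\begin{dfn}
A \emph{coalgebra category} $\cC$ consists of a finite nonempty set $O$ of objects, coalgebras $\cC_{ij}$ for $i,j\in O$ (possibly zero), and associative composition maps $\cC_{ij}\otimes\cC_{jl}\to\cC_{il}$ that are coalgebra morphisms, with grouplike identities $e_i\in\cC_{ii}$. It is called \emph{finite} if all $\cC_{ij}$ are finite-dimensional.
\end{dfn}

Elements of the $\cC_{ij}$ will be called \emph{letters}. We also write $\cC$ for the algebra $\bigoplus\cC_{ij}$, in which non-composable letters have product zero, and $\gve\colon\cC\to k$ for the sum of the counits. This algebra is a left bialgebroid over $k^O$. Its unit module is
\[
\one=\bigoplus_{i\in O}k[i],\qquad x\,[j]=\gve(x)[i]\quad(x\in\cC_{ij}).
\]
A bialgebra is the case of one object.

\subsection{Cochains}
The bar resolution of $\one$ has the terms $\mathrm{Bar}_r(\cC)=\cC^{\otimes_{k^O}(r+1)}$. Hence $\Ext_\cC(\one,\one)$ is computed by
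\[
C^r(\cC)=\prod_{i_0,\dots,i_r}\Hom(\cC_{i_0i_1}\otimes\cdots\otimes\cC_{i_{r-1}i_r},k),
\]
with the differential $\delta$ whose inner faces compose and whose outer faces apply $\gve$. For $f\in C^r(\cC)$ put
\begin{equation}\label{eq:D}
D_f(x^1,\dots,x^r)=f(x^1_{(1)},\dots,x^r_{(1)})\,x^1_{(2)}\cdots x^r_{(2)} .
\end{equation}
The insertions
\begin{equation}\label{eq:ins}
(f\circ_if')(x^1,x^2,\dots)=f\big(x^1,\dots,x^{i-1},D_{f'}(x^i,\dots,x^{i+r'-1}),x^{i+r'},\dots\big)
\end{equation}
for $f'\in C^{r'}(\cC)$ make $C^\bullet(\cC)$ an operad with multiplication $\gve\otimes\gve$. Indeed, $f\mapsto D_f$ identifies it with the suboperad of right colinear maps in the Hochschild cochains of $\cC$. This gives the Gerstenhaber structure on $\Ext_\cC(\one,\one)$, see \cite{GerVor, Kow1}. Up to sign, the product of cochains is their juxtaposition, and the bracket of two $1$-cochains of a bialgebra is their commutator for the convolution product.

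\subsection{Multiplicative maps}\label{sec:mult}
A \emph{multiplicative map} $\varphi\colon\cC\to B$ to a bialgebra is a family of coalgebra morphisms $\cC_{ij}\to B$ with $\varphi(xy)=\varphi(x)\varphi(y)$ for composable letters. We do not ask that $\varphi(e_i)=1$. Restriction of cochains along $\varphi$ commutes with $\delta$ and, in positive degrees, with \eqref{eq:ins}. Therefore
\[
\varphi^*\colon\Ext_B(k,k)\to\Ext_\cC(\one,\one)
\]
preserves products and brackets of classes of positive degree.

\section{From finite categories to finite-dimensional bialgebras}

In this section, $\cC$ is a finite coalgebra category.

\subsection{The bialgebra $B(\cC)$}
For letters $x\in\cC_{ij}$ and $y\in\cC_{lm}$, define
\[
x\triangleright y=\begin{cases}xy& \text{if } j=l,\\ \gve(y)x&\text{if } j\neq l,\end{cases}
\qquad\qquad
x\triangleleft y=\begin{cases}xy& \text{if } j=l,\\ \gve(x)y&\text{if } j\neq l.\end{cases}
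\]
Let $X$ and $Y$ be two copies of the coalgebra $\cC$, and put
\[
B=B(\cC)=k1\oplus\cC\oplus I,\qquad I=X\otimes Y,
\]
a direct sum of coalgebras in which $1$ is grouplike. Define a product $*$ on $B$ with unit $1$ by
\begin{equation}\label{eq:prod}
\begin{aligned}
x*y&=\begin{cases}xy\in\cC& \text{if } j=l,\\ x\otimes y\in I&\text{if } j\neq l,\end{cases}
& x*(u\otimes v)&=(x\triangleright u)\otimes v,\\
(u\otimes v)*(u'\otimes v')&=\gve(v)\gve(u')\,u\otimes v',\qquad
&(u\otimes v)*y&=u\otimes(v\triangleleft y).
\end{aligned}
\end{equation}

\begin{lem}
$B(\cC)$ is a bialgebra, and the inclusion $\varphi\colon\cC\to B(\cC)$ is a multiplicative map.
\end{lem}

\begin{proof}
Think of $u\otimes v\in I$ as a word $u|v$ with a break between its two letters. Given a sequence of letters and of such words, concatenate them and insert a further break between any two neighbours that are not composable. Then compose the letters between consecutive breaks. This leaves a word $y^1|\cdots|y^s$, to which we assign the value
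\[
y^1\in\cC\quad\text{if }s=1,\qquad\qquad\gve(y^2)\cdots\gve(y^{s-1})\,y^1\otimes y^s\in I\quad\text{if }s\geq2 .
\]
For two factors this rule is \eqref{eq:prod}. Evaluating a consecutive part of the sequence first does not change the final value: the inner blocks of that part are also inner blocks of the whole word, and its two outer blocks are retained. Hence $*$ is associative.

On each pair of summands $\cC_{ij}$ or $\cC_{ij}\otimes\cC_{lm}$, the product is built from compositions and counits, so it is a coalgebra morphism. The last claim is immediate from \eqref{eq:prod}.
\end{proof}

The subspace $I$ is an ideal, and $\Lambda=B/I$ is isomorphic to $k\times\cC$ as an algebra. The space $X$ is a $B$-module by means of $\triangleright$ and
\begin{equation}\label{eq:const}
(u\otimes v)\triangleright u'=\gve(v)\gve(u')u .
\end{equation}
Fix an object $o$. The element $e=e_o\otimes e_o$ is idempotent, and $B*e=X\otimes e_o\simeq X$. So $X$ is a projective $B$-module. The same then holds for $I$, which is a direct sum of copies of $X$. It follows that
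\begin{equation}\label{eq:pd}
\text{projective $\Lambda$-modules have projective dimension at most one over $B$.}
\end{equation}

\subsection{The cohomology of $B(\cC)$}

\begin{prop}\label{prop:B}
One has $\Ext^1_B(k,k)=0$. The map $\varphi^*\colon\Ext^r_B(k,k)\to\Ext^r_\cC(\one,\one)$ is surjective for $r=2$ and bijective for $r\geq3$.
\end{prop}

\begin{proof}
The counit $X\to k$ is $B$-linear. By \eqref{eq:const}, its kernel $\bar X$ is annihilated by $e$, whereas $e$ acts as the identity on $k$. So $\Hom_B(\bar X,k)=0$. As $X$ is projective, this gives the first claim. We prove the second in three steps.

\emph{Step 1: induction from $\cC$ to $B$.}
The space $B^\sharp=\bigoplus_{j\in O}B*e_j$ (external direct sum) is a $B$-$\cC$-bimodule, where a letter in $\cC_{jl}$ maps the $j$-th summand to the $l$-th by right multiplication. By \eqref{eq:prod},
\[
B*e_j=\cC e_j\oplus(X\otimes\cC e_j).
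\]
Hence $B^\sharp=\cC\oplus(X\otimes\cC)$ is free as a right $\cC$-module. It follows that $B^\sharp\otimes_\cC\mathrm{Bar}_\bullet(\cC)$ is a resolution of
\[
Q=B^\sharp\otimes_\cC\one=\one\oplus(X\otimes\one).
\]
Its terms are sums of the projective modules $B*e_j$, and applying $\Hom_B(-,k)$ to it gives $C^\bullet(\cC)$. Thus $\Ext_B(Q,k)=\Ext_\cC(\one,\one)$.

Applying $\varphi$ to each tensor factor gives a chain map from this resolution to $\mathrm{Bar}_\bullet(B)$. It lifts the surjection
\[
\eta\colon Q\to k,\qquad [l]\mapsto1,\quad u\otimes[l]\mapsto\gve(u).
\]
So $\varphi^*$ is the map induced by $\eta$. By the long exact sequence, it is enough to prove that $\ker\eta$ has projective dimension at most one.

\emph{Step 2: removing a projective submodule.}
On $X\otimes\one\subset Q$, the algebra $B$ acts through $X$. On the other summand, a letter $x\in\cC_{ij}$ acts by
\[
x\cdot[j]=\gve(x)[i],\qquad x\cdot[l]=x\otimes[l]\quad(l\neq j),
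\]
and $(u\otimes v)\cdot[l]=\gve(v)\,u\otimes[m]$ for some object $m$ if $v$ is a letter.

Let $W\subset\one$ be the span of the differences $[i]-[j]$. Then $X\otimes W$ is a projective submodule of $\ker\eta$, and $Q/(X\otimes W)=\one\oplus X$. Write $x_X$ for the letter $x$ regarded as an element of $X$. In the quotient, the formulas above become
\[
x\cdot[j]=\gve(x)[i],\qquad x\cdot[l]=x_X\quad(l\neq j),\qquad (u\otimes v)\cdot q=\gve(v)\eta(q)\,u_X
\]
for all $q\in\one\oplus X$. In particular, $I$ annihilates $E=\ker\eta/(X\otimes W)$, which is therefore a $\Lambda$-module. Its dimension is $\dim\cC+|O|-1$.

\emph{Step 3: $E$ is projective over $\Lambda$.}
Define an injective map
\[
\theta\colon\cC\to E,\qquad\theta(x)=x_X-\gve(x)[i]\quad(x\in\cC_{ij}).
\]
For $y\in\cC_{hl}$ we have
\[
y\cdot\theta(x)=\begin{cases}(yx)_X-\gve(y)\gve(x)[h]&\text{if }l=i,\\ \gve(x)y_X-\gve(x)y_X=0&\text{if }l\neq i.\end{cases}
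\]
So $\theta$ is $\Lambda$-linear. Next, let $T\subset E$ be the span of the differences $(e_i)_X-(e_j)_X$, which has dimension $|O|-1$. Since $y\triangleright e_i=y$ for every letter $y$ and every $i$, all letters annihilate $T$. On the other hand, $\sum_ie_i$ acts as the identity on $\theta(\cC)$. Counting dimensions gives $E=\theta(\cC)\oplus T$.

Both summands are projective over $\Lambda\simeq k\times\cC$. By \eqref{eq:pd}, $E$ has projective dimension at most one over $B$. By Step 2, so has $\ker\eta$.
\end{proof}

\begin{rem}
If $\cC$ is the linearisation of an ordinary finite category, then $B(\cC)$ is a monoid algebra and $I$ is spanned by a rectangular band. The effect on cohomology is that of coning off a graph in the nerve. The point of \eqref{eq:prod} is that no letter is ever duplicated, so the construction makes sense without cocommutativity. In the language of \cite{Kow2}, it removes the base algebra $k^O$ of the bialgebroid $\cC$.
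\end{rem}

\section{From filtered bialgebras to finite categories}

\subsection{A finite category attached to a filtration}
Let $H$ be a bialgebra with a finite filtration. Define a finite coalgebra category $\cC(n)$ with objects $0,\dots,n$ by
\[
\cC(n)_{ij}=F_{j-i}\quad(i\leq j),\qquad\cC(n)_{ij}=0\quad(i>j),
\]
where composition is the product of $H$. Its dimension is the number $c$ in Theorem \ref{thm:finite}. The inclusions $F_{j-i}\subset H$ form a multiplicative map $\pi\colon\cC(n)\to H$. For monoids and without a filtration, similar categories appear in \cite{Car}.

\begin{prop}\label{prop:filt}
Under the assumptions of Theorem \ref{thm:finite}, the map
\[
\pi^*\colon\Ext^r_H(k,k)\to\Ext^r_{\cC(n)}(\one,\one)
\]
is bijective for $r\leq\ell$.
\end{prop}

\begin{proof}
Lift the given graded free resolution to a filtered free resolution $P_\bullet\to k$ over $H$, as in \cite[\S7.6]{McCRob}. Thus $P_r$ has a basis of elements $p$ with weights $w(p)$, its filtration is $F_mP_r=\bigoplus_pF_{m-w(p)}\,p$, and $F_mP_\bullet\to k$ is a resolution for every $m\geq0$.

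Let $P'_r$ be the $\cC(n)$-module with $e_iP'_r=F_{n-i}P_r$, on which letters act by multiplication. Then $P'_\bullet\to\one$ is a resolution. It is a projective one, since
\[
P'_r=\bigoplus_{w(p)\leq n}\cC(n)\,e_{n-w(p)} .
\]

For an $H$-module $M$, let $M^\pi$ be the $\cC(n)$-module with $e_iM^\pi=M$ for all $i$. The functor $M\mapsto M^\pi$ is exact and sends $k$ to $\one$, and $\pi^*$ is the map it induces on $\Ext$. By the comparison theorem for resolutions, $\pi^*$ can be computed from the inclusion $P'_\bullet\subset P_\bullet^\pi$. The resulting cochain map
\[
\Hom_H(P_r,k)\to\Hom_{\cC(n)}(P'_r,\one)
\]
restricts a function on the basis elements $p$ to those with $w(p)\leq n$. By assumption, it is bijective for $r\leq\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $B=B(\cC(n))$. By Proposition \ref{prop:filt}, we may define
\[
\rho=(\pi^*)^{-1}\varphi^*\colon\Ext^r_B(k,k)\to\Ext^r_H(k,k)\qquad(2\leq r\leq\ell).
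\]
By \S\ref{sec:mult}, it preserves products and brackets in this range. By Proposition \ref{prop:B}, it is surjective for $r=2$ and bijective for $r\geq3$, and $\Ext^1_B(k,k)=0$. Let $V$ be the kernel of $\rho$ in degree two, and choose any linear complement.

A product or bracket of two classes of degree at least two has degree at least three, where $\rho$ is injective. Hence it is determined by the images of the two classes under $\rho$, and it vanishes if one of them lies in $V$.
\end{proof}

\subsection{Two examples}
Assume that $k$ has characteristic zero, and let $H$ be the coordinate ring of an affine algebraic group with Lie algebra $\mathfrak g$. Since the group is smooth, $\Ext_H(k,k)=\bigwedge\mathfrak g$. In degree one the bracket is that of $\mathfrak g$, up to sign. By the Leibniz rule, the bracket in all degrees is then the Schouten bracket.

\begin{cor}\label{cor:heis}
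Over any field of characteristic zero there is a bialgebra $B$ of dimension $3193$ whose cohomology vanishes in degree one and above degree three, and contains a class $u$ of degree two with $[u,u]\neq0$. This bracket is not generated by any BV operator.
\end{cor}

\begin{proof}
Let $H=k[t_1,t_2,t_3]$ with $t_1,t_2$ primitive and $\Delta t_3=t_3\otimes1+1\otimes t_3+t_1\otimes t_2$. This is the coordinate ring of the Heisenberg group. Filter it by polynomial degree; each $F_m=F_1^m$ is a subcoalgebra because $F_1$ is. The Koszul resolution is generated in weights $\leq3$, so Theorem \ref{thm:finite} applies with $n=3$ and $\ell=\infty$. Here
\[
c=4\cdot1+3\cdot4+2\cdot10+20=56,\qquad 1+c+c^2=3193 .
\]
If $x,y$ generate the Heisenberg Lie algebra, then $u=x\wedge y$ satisfies
\[
[u,u]=\pm2\,x\wedge y\wedge[x,y]\neq0 .
\]
An operator $\mathsf b$ of degree $-1$ generating the bracket would give $[u,u]=\pm(\mathsf b(u^2)-2u\,\mathsf b(u))$. This is zero, since $u^2$ has degree four and $\mathsf b(u)$ has degree one.
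\end{proof}

By \cite{Men1}, the cochains of this bialgebra therefore cannot be made into a cyclic operad with multiplication, whatever cyclic operator one tries.

\begin{cor}\label{cor:coss}
Let $k$ be algebraically closed of characteristic zero, let $\mathfrak g$ be the Lie algebra of a reductive group, and let $\ell\geq2$. There is a finite-dimensional cosemisimple bialgebra whose cohomology is $(k\oplus\bigwedge^{\geq2}\mathfrak g)\oplus V$ in degrees $\leq\ell$.
\end{cor}

\begin{proof}
Choose a finite-dimensional subcoalgebra $F_1\ni1$ that generates the coordinate ring $H$, and put $F_0=k$ and $F_m=F_1^m$. Then $\gr H$ is noetherian, so the assumption of Theorem \ref{thm:finite} holds for large $n$. As a coalgebra, $B(\cC(n))$ is a direct sum of tensor products of subcoalgebras of the cosemisimple coalgebra $H$, hence is cosemisimple.
\end{proof}

For $\mathfrak{sl}_2$ and $\ell\geq3$, the bracket is nonzero. In contrast, a finite-dimensional cosemisimple Hopf algebra in characteristic zero is semisimple \cite{LarRad}, so it has no higher cohomology at all.

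\section{Gerstenhaber algebras as cohomology}\label{sec:realise}

We now assume that $k$ is algebraically closed of characteristic zero, and fix a finite-dimensional simply connected Gerstenhaber algebra $G=k\oplus\bar G$. We construct a bialgebra with cohomology $G\otimes k[z]$ to which Theorem \ref{thm:finite} applies. Graded objects follow the Koszul sign rule.

\subsection{A differential graded bialgebra}
Put $Z=(\bar G[1])^*$, so that $x\in G^r$ pairs with $Z^{1-r}$. Thus $Z$ lies in degrees $\leq-1$. We use the following consequence of Etingof-Kazhdan quantisation \cite{EtiKaz}.

\begin{theorem}[Tamarkin {\cite[\S5]{Tam}}, see also \cite{Hin}]\label{thm:tam}
The tensor algebra $A=T(Z)$ carries a coproduct and a differential $\partial$ of degree one that make it a differential graded bialgebra, with counit vanishing on $Z$, such that:
\begin{enumerate}
\item[(i)] $\partial Z\subset\bigoplus_{m\geq2}Z^{\otimes m}$, and the component $Z\to Z\otimes Z$ of $\partial$ is the transpose of the product of $\bar G$;
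\item[(ii)] the antisymmetrisation of the component $Z\to Z\otimes Z$ of the coproduct is the transpose of the bracket of $\bar G$.
\end{enumerate}
\end{theorem}

This is Tamarkin's morphism from the operad $B_\infty$ to the Gerstenhaber operad, applied to the non-unital algebra $\bar G$. In \emph{loc.~cit.}\ the tensor algebra is completed. That makes no difference here, because each degree of $T(Z)$ involves only finitely many tensor powers.

\subsection{Adjoining the differential}
The idea of treating a differential as one more generator is due to Pareigis \cite{Par}. Let $K=A\oplus Ad$ be the graded bialgebra obtained by adjoining a primitive element $d$ of degree one, subject to
\[
d^2=0,\qquad da-(-1)^{|a|}ad=\partial a\quad(a\in A).
\]
It is a bialgebra because $\partial$ is a derivation and a coderivation of square zero.

With Koszul signs, \eqref{eq:D} and \eqref{eq:ins} make the homogeneous cochains of $K$ an operad with multiplication in graded vector spaces. So $\bigoplus_{s,t}\Ext^{s,t}_K(k,k)$ is a Gerstenhaber algebra for the total degree $s+t$, where $s$ is the cohomological and $t$ the internal degree.

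By Theorem \ref{thm:tam}(i), the space of indecomposables of $K$ is $Z\oplus kd$. We therefore have classes
\[
\xi\in\Ext^{1,-1}_K(k,k),\qquad \hat x\in\Ext_K^{1,|x|-1}(k,k)\quad(x\in\bar G).
\]
Here $\xi$ is dual to $d$ and vanishes on $A$, while $\hat x$ is the functional $x$ on $Z$ and vanishes on $Ad$. The class $\hat x$ has total degree $|x|$. The class $\xi$ has total degree zero, so it commutes with everything.

\begin{lem}\label{lem:K}
$\Ext_K(k,k)=k[\xi]\otimes(k\oplus\{\hat x\mid x\in\bar G\})$ as a $k[\xi]$-module, and $\xi$ has zero bracket with everything. After normalising signs,
\begin{equation}\label{eq:rel}
\hat x\,\hat y=\xi\,\widehat{xy},\qquad[\hat x,\hat y]=\widehat{[x,y]}\qquad(x,y\in\bar G).
\end{equation}
\end{lem}

\begin{proof}
The subalgebra $A\subset K$ is normal, $K$ is free over it, and the quotient is $k[d]/(d^2)$. Since $A$ is a free algebra, $\Ext_A(k,k)=k\oplus Z^*$. By Theorem \ref{thm:tam}(i), $d$ acts trivially on this space. The multiplicative Hochschild-Serre spectral sequence thus has $E_2=k[\xi]\otimes(k\oplus Z^*)$. This page is generated by the permanent cycles $\xi$ and $\hat x$, so the sequence degenerates. This proves the first claim.

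A class in $\Ext^1_K(k,k)$ is determined by its values on $Z$ and $d$, and brackets of such classes are convolution commutators. These all vanish on the primitive element $d$. Since $\Delta Z\subset A\otimes A$, any commutator involving $\xi$ also vanishes on $Z$. Hence $\xi$ has zero bracket with all algebra generators, and so with everything. By Theorem \ref{thm:tam}(ii), we have $[\hat x,\hat y]=\pm\widehat{[x,y]}$.

For the product, let $f$ be the functional on $K$ that equals $x\otimes y$ on $Z\otimes Z$ and vanishes on the other tensor powers of $Z$ and on $Ad$. We evaluate $f$ on products in the augmentation ideal of $K$. Let $A^+$ be the augmentation ideal of $A$.
\begin{itemize}
\item If the second factor lies in $Ad$, so does the product, and $f$ vanishes on it.
\item For $a,a'\in A^+$, we have $f(aa')=\pm\hat x(a)\hat y(a')$.
\item For $a\in A$ and $a'\in A^+$, we have $f(ad\cdot a')=f(a\,\partial a')=\pm\gve(a)\,\widehat{xy}(a')$, by Theorem \ref{thm:tam}(i).
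\end{itemize}
So $\delta f=\pm\hat x\,\hat y\pm\xi\,\widehat{xy}$ in the normalised cochain complex, and $\hat x\hat y=\pm\xi\,\widehat{xy}$ in cohomology.

All the maps involved are built from the operations of $\bar G$ and the symmetry of graded vector spaces. Hence the two remaining signs are constants, independent of $x$ and $y$. They are removed by replacing $\xi$ by $-\xi$, and by applying Theorem \ref{thm:tam} to the opposite bracket, if necessary.
\end{proof}

Let $N$ be an even integer larger than the top degree of $G$. Write $\mathcal E\subset\Ext_K(k,k)$ for the part whose internal degree is divisible by $N$, graded by the cohomological degree $s$. As all its internal degrees are even, $\mathcal E$ is a Gerstenhaber algebra for this grading.

\begin{lem}\label{lem:E}
The assignment $x\mapsto\hat x\,\xi^{|x|-1}$ for $x\in\bar G$ and $z\mapsto\xi^N$ defines an isomorphism $G\otimes k[z]\to\mathcal E$ of Gerstenhaber algebras.
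\end{lem}

\begin{proof}
The class $\hat x\,\xi^{|x|-1}$ has bidegree $(|x|,0)$. By \eqref{eq:rel} and the Leibniz rule,
\begin{align*}
(\hat x\,\xi^{|x|-1})(\hat y\,\xi^{|y|-1})&=\widehat{xy}\;\xi^{|x|+|y|-1},\\
[\hat x\,\xi^{|x|-1},\hat y\,\xi^{|y|-1}]&=\widehat{[x,y]}\;\xi^{|x|+|y|-2}.
\end{align*}
These are the images of $xy$ and $[x,y]$, so the map is a morphism. The class $\hat x\,\xi^m$ has internal degree $|x|-1-m<N$, which is divisible by $N$ precisely when $m=|x|-1+jN$ for some $j\geq0$. Likewise, $\xi^m$ lies in $\mathcal E$ precisely when $N$ divides $m$. Bijectivity now follows from Lemma \ref{lem:K}.
\end{proof}

\subsection{Bosonisation}
Let $\Gamma=\langle g\rangle$ be cyclic of order $N$. It acts on $K$ by $g\cdot a=\omega^{|a|}a$, where $\omega$ is a primitive $N$-th root of unity, and $\sigma=g^{N/2}$ acts as the parity. The bosonisation $H=K\rtimes k\Gamma$, see \cite{Rad}, is an ordinary bialgebra with coproduct
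\[
\Delta(a\gamma)=a_{(1)}\sigma^{|a_{(2)}|}\gamma\otimes a_{(2)}\gamma\qquad(a\in K,\ \gamma\in\Gamma).
\]

\begin{lem}\label{lem:H}
$\Ext_H(k,k)\simeq\mathcal E$ as Gerstenhaber algebras.
\end{lem}

\begin{proof}
Let $f$ be a cochain of $K$ whose internal degree is divisible by $N$. Then $f$ is even and $\Gamma$-invariant. Define a cochain of $H$ by
\[
f^\flat(a^1\gamma_1,\dots,a^r\gamma_r)=f\big(a^1,\ \gamma_1\cdot a^2,\ \dots,\ (\gamma_1\cdots\gamma_{r-1})\cdot a^r\big).
\]
When we substitute the coproduct of $H$ into \eqref{eq:D}, the powers of $\sigma$ contribute the factor
\[
\prod_{i<j}(-1)^{|a^i_{(2)}||a^j_{(1)}|},
\]
which is the Koszul sign occurring in $D_f$. Moving the $\gamma_i$ to the right then gives
\[
D_{f^\flat}(a^1\gamma_1,\dots,a^r\gamma_r)=D_f\big(a^1,\ \gamma_1\cdot a^2,\ \dots,\ (\gamma_1\cdots\gamma_{r-1})\cdot a^r\big)\,\gamma_1\cdots\gamma_r .
\]
Since $D_f$ commutes with $\Gamma$, it follows from \eqref{eq:ins} that $f\mapsto f^\flat$ is a morphism of operads with multiplication. It thus induces a morphism $\mathcal E\to\Ext_H(k,k)$ of Gerstenhaber algebras.

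Restricting $f^\flat$ to the subalgebra $K$ gives back $f$. As $N$ is invertible in $k$, this restriction identifies $\Ext_H(k,k)$ with $\Ext_K(k,k)^\Gamma=\mathcal E$. So our morphism is bijective.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmata \ref{lem:E} and \ref{lem:H}, we have $\Ext_H(k,k)\simeq G\otimes k[z]$, and this vanishes in degree one. It remains to check that Theorem \ref{thm:finite} applies to $H$ with $\ell=\infty$.

Let $P\subset H$ be the subbialgebra generated by $d$ and $\Gamma$, which has dimension $2N$, and put
\[
F_m=\Big(\bigoplus_{0\leq j\leq m}A^{-j}\Big)P .
\]
These are finite-dimensional subcoalgebras. Since $\partial$ raises degrees, they satisfy $F_mF_{m'}\subset F_{m+m'}$. In $\gr H=A\otimes P$, the space $A^{-j}$ has weight $j$, and $d$ commutes with $A$ in the graded sense.

The free resolution $0\to A\otimes Z\to A\to k\to0$ is therefore an exact sequence of graded $\gr H$-modules
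\[
0\to\gr H\otimes_PZ\to\gr H\otimes_Pk\to k\to0,
\]
where $d$ acts on $Z$ by zero. The algebra $P$ lies in weight zero, and $\gr H$ is free as a right $P$-module. Induce graded free $P$-resolutions of $Z$ and of $k$ to $\gr H$, and form the mapping cone. This is a graded free resolution of $k$ all of whose generators have weight at most the top degree of $G$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $G$ is simply connected, then $G^{>\ell}$ is an ideal for both the product and the bracket. Applying Theorem \ref{thm:main} to $G/G^{>\ell}$ with an even $N>\ell$ gives (ii).

Conversely, $\Ext^0_B(k,k)=k$, and $\Ext^1_B(k,k)$ is the space of primitive elements of the dual bialgebra $B^*$. In characteristic zero, the powers of a nonzero primitive element are linearly independent. So this space vanishes when $B$ is finite-dimensional.
\end{proof}

\begin{rem}
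Applying Corollary \ref{cor:main} to free Gerstenhaber algebras on generators of degree at least two shows that the cohomology of finite-dimensional bialgebras in characteristic zero satisfies no multilinear identities beyond the Gerstenhaber axioms.
\end{rem}

\begin{rem}
We do not know whether the summand $V$ and the class $z$ can be removed from Theorem \ref{thm:main}, as \cite{Ben} suggests. The lack of an antipode, on the other hand, is inherent in the method: $B(\cC)$ contains the grouplike idempotent $e\neq1$, so it does not embed in any Hopf algebra.
\end{rem}

\end{document}
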